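# The Phase Diagram of Multidimensional Long-Range Ising Models with Decaying Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ferromagnetic Ising model on $\mathbb Z^d$, $d\ge2$, with couplings $J|x-y|^{-\alpha}$, $\alpha>d$, in the field $h^*|x|^{-\delta}$. Affonso, Bissacot, Endo and Handa proved a phase transition at low temperature for $\delta>\min\{\alpha-d,1\}$ and conjectured that this exponent is sharp. We prove the conjecture at every temperature, and we extend the phase transition to all temperatures below the zero-field critical one. At the critical exponent we find the exact amplitude separating phase transition from uniqueness. It is the best constant in a Hardy inequality, for the fractional perimeter if $\alpha<d+1$ and for the surface tension if $\alpha>d+1$. For $\alpha=d+1$ the transition survives at $\delta=1$ for every amplitude, and the critical field is an identified multiple of $\log|x|/|x|$.

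**Keywords:** long-range Ising model, decaying fields, phase transition, uniqueness, correlation inequalities.

## Introduction

A uniform magnetic field, however weak, destroys the phase transition of a ferromagnetic Ising model. A field that vanishes at infinity does not change the pressure, and its effect is decided by surface terms. Bissacot and Cioletti [BC] began the study of such fields. For nearest-neighbor couplings, Bissacot, Cassandro, Cioletti and Presutti [BCCP] showed that at low temperature the field $h^*|x|^{-\delta}$ preserves the transition if $\delta>1$ and destroys it if $\delta<1$. Cioletti and Vila [CV] extended the uniqueness to all temperatures.

We consider the formal Hamiltonian
$$
H=-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y-\sum_xh_x\sigma_x,\qquad J_{xy}=J|x-y|^{-\alpha}\ \ (x\ne y),
$$
where $J>0$, $\alpha>d$ and $|\cdot|$ is the $\ell^1$-norm. Put
$$
s=\alpha-d,\qquad \kappa=\min\{s,1\}.
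$$
Contour proofs of the phase transition in a decaying field were given for $d=1$ in [BEEKR, ABCW]. For $d\ge2$, the main theorem of Affonso's thesis [A], obtained with Bissacot, Endo and Handa [ABEH], gives a phase transition for large $\beta$ if $\delta>\kappa$, or if $\delta=\kappa$ and $h^*$ is small. It leaves three questions: uniqueness for $\delta<\kappa$, conjectured in [ABEH]; large amplitudes at $\delta=\kappa$; and temperatures beyond the reach of a Peierls argument. We answer all three.

Let $m=m(\beta)$ be the spontaneous magnetization of the zero-field model, and let $\beta_c=\inf\{\beta:m(\beta)>0\}$. The critical rate of decay is
$$
\psi(r)=\begin{cases}r^{-s}&s<1,\\ r^{-1}\log(1+r)&s=1,\\ r^{-1}&s>1.\end{cases}
$$
The *surface energy* of a bounded measurable set $E\subset\mathbb R^d$ is
$$
\mathcal P(E)=2\beta Jm^2\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{\alpha}}\quad(s<1),\qquad
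\mathcal P(E)=\int_{\partial^*E}\tau(n)\,d\mathcal H^{d-1}\quad(s\ge1).
$$
In the second formula $n$ is the inner normal to the reduced boundary $\partial^*E$, and $\mathcal P(E)=\infty$ if $E$ has infinite perimeter. For $s>1$, $\tau$ is the zero-field surface tension, recalled in (1.5). For $s=1$,
$$
\tau(n)=\beta Jm^2\int_{\mathbb S^{d-1}}|\theta\cdot n|\,|\theta|^{-d-1}\,d\theta .
$$
Finally, let
$$
h_c=\inf_{E\text{ bounded},\ |E|>0}\ \frac{\mathcal P(E)}{2\beta m\int_E|x|^{-\kappa}\,dx}.
$$
As in [A], *phase transition at $\beta$* means that there is more than one Gibbs measure.

**Theorem.** *Let $d\ge2$ and $\alpha>d$, and let $(h_x)$ be a bounded field.*

1. *If $\beta>\beta_c$, then $0<h_c<\infty$, and*
$$
\limsup_{|x|\to\infty}\frac{|h_x|}{\psi(|x|)}<h_c\ \Longrightarrow\ \text{phase transition},\qquad
\liminf_{|x|\to\infty}\frac{h_x}{\psi(|x|)}>h_c\ \Longrightarrow\ \text{uniqueness}.
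$$
*Both behaviors occur among nonnegative fields with $h_x/\psi(|x|)\to h_c$.*
2. *At any $\beta>0$, there is uniqueness if $h_x/\psi(|x|)\to\infty$. There is also uniqueness if $h\ge0$ and $m(\beta)=0$.*

For the field $h_x=h^*|x|^{-\delta}$, $h_0=h^*>0$, this gives the following diagram at every $\beta>\beta_c$.

| | $\delta<\kappa$ | $\delta=\kappa$ | $\delta>\kappa$ |
|---|---|---|---|
| $\alpha\ne d+1$ | uniqueness | phase transition if $h^*<h_c$, uniqueness if $h^*>h_c$ | phase transition |
| $\alpha=d+1$ | uniqueness | phase transition for every $h^*$ | phase transition |

For $\beta<\beta_c$ there is always uniqueness. The endpoints $h^*=h_c$ and $\beta=\beta_c$ are discussed in Section 6.

The proof uses correlation inequalities in place of multiscale contours. Section 1 collects these inequalities. Section 2 proves order in finite boxes through a quantitative form of an argument of Lebowitz [L]. For nearest-neighbor couplings, results of this kind are due to Pisztora [P] and Bodineau [B2]; see also Severo [S]. Section 3 proves the droplet estimates that we need. It follows the scheme of the Wulff construction of Bodineau [B1] and Cerf and Pisztora [CP], and it uses the differentiation in the couplings of Lebowitz and Pfister [LP]. At zero temperature, the fractional perimeter was derived from long-range Ising energies in [CDV]. Sections 4 and 5 prove the Theorem.

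## 1. The Ising Model and Correlation Inequalities

### 1.1. Gibbs measures and notation

Let $\Lambda_N=[-N,N]^d\cap\mathbb Z^d$ and $I=[-1,1]^d$, and let $\|\cdot\|$ be the Euclidean norm. We write
$$
J(A,B)=\sum_{x\in A,\,y\in B}J_{xy},\qquad F_A=J(A,A^c),\qquad M_A=\frac1{|A|}\sum_{x\in A}\sigma_x,\qquad \chi_A=2\cdot 1_A-1 .
$$
The surface scale is $a_N=N^d\psi(N)$. The function $\psi$ is decreasing, and $\psi(tN)/\psi(N)\to t^{-\kappa}$ locally uniformly in $t>0$. A lattice cube $Q$ of side $L$ satisfies
$$
F_Q\le\sum_zJ_{0z}L^{d-1}\min\{L,|z|\}\le Ca_L. \tag{1.1}
$$

We denote by $\mu^\omega_{\Lambda,g}$, or $\langle\cdot\rangle^\omega_{\Lambda,g}$, the Gibbs measure in a finite set $\Lambda$ with boundary condition $\omega$ and field $g=\beta h$. The free boundary condition is $\omega=0$, and we omit $g$ when it vanishes. The zero-field partition function is $Z^\omega_\Lambda$. The plus boundary condition amounts to adding the field $b^\Lambda_x=\beta J(x,\Lambda^c)$.

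The infinite-volume plus and minus states are $\mu^\pm_h$, and uniqueness means $\mu_h^+=\mu_h^-$. Changing $h$ at finitely many sites does not affect uniqueness, since it reweights all Gibbs measures by the same positive local function.

We use the FKG and GKS inequalities and the Fortuin–Kasteleyn (FK) coupling [Gr] freely. We also use Raoufi's theorem that $m(\beta)$ is continuous at every $\beta\ne\beta_c$ [R, Corollary 1].

For every $\varepsilon>0$ there is $k$ such that
$$
m\le\langle\sigma_x\rangle^+_{\Lambda,g}\le m+\varepsilon,\qquad \langle\sigma_x\sigma_y\rangle^+_{\Lambda,g}\le m^2+\varepsilon, \tag{1.2}
$$
whenever $0\le g\le1/k$ and $x,y$ are at distance at least $k$ from each other and from $\Lambda^c$. For the upper bounds, set all spins outside two large cubes of fixed size around $x$ and $y$ equal to $+1$. The interaction between the cubes tends to zero as $k\to\infty$.

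When $s>1$ we have $\sum_z|z|J_{0z}<\infty$, and dominated convergence gives the following counting principle.

**(C)** Suppose that, for each $z$, a set $\Pi_L$ of pairs contains at most $C|z|L^{d-1}$ pairs $(x,x+z)$, and at most $C\varepsilon|z|L^{d-1}$ of them once $L$ is large. Then $\limsup_L L^{1-d}\sum_{\Pi_L}J_{xy}\le C'\varepsilon$.

### 1.2. The cost of opposing fields

Let $V$ be a finite set with couplings $K_{xy}\ge0$, and put $Z(g)=\sum_\sigma\exp(\sum_{\{x,y\}}K_{xy}\sigma_x\sigma_y+g\cdot\sigma)$. For fields $p,q\ge0$ define
$$
D(p,q)=\log\frac{Z(p+q)}{Z(p-q)} .
$$
Write $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ for the expectations with fields $p+q$ and $p-q$. By spin-flip symmetry, $D$ is symmetric in $p$ and $q$. It vanishes if $V$ splits into two noninteracting parts, one supporting $p$ and the other $q$.

Ginibre's inequality [Gi] says that in the product of the two measures, every product of factors $\sigma_A\pm\sigma'_A$ has nonnegative mean. Here $\sigma_A=\prod_{x\in A}\sigma_x$. As observed in [L], this gives $|\langle\sigma_A\rangle'|\le\langle\sigma_A\rangle$ and
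$$
\langle\sigma_A\sigma_B\rangle-\langle\sigma_A\sigma_B\rangle'\ge\big|\langle\sigma_A\rangle\langle\sigma_B\rangle'-\langle\sigma_A\rangle'\langle\sigma_B\rangle\big| . \tag{1.3}
$$

**Lemma 1.1.** *Let $\Delta_x=\langle\sigma_x\rangle-\langle\sigma_x\rangle'$.*

*(a) The derivatives of $D$ in $K_{xy}$, $p_x$ and $q_x$ lie in $[0,2]$. If all $\langle\sigma_x\rangle$ are positive and $u_x=\langle\sigma_x\rangle'/\langle\sigma_x\rangle$, then*
$$
\frac{\partial D}{\partial K_{xy}}\ge\langle\sigma_x\rangle\langle\sigma_y\rangle|u_x-u_y|,\qquad
\frac{\partial D}{\partial p_x}=\langle\sigma_x\rangle(1-u_x),\qquad
\frac{\partial D}{\partial q_x}=\langle\sigma_x\rangle(1+u_x). \tag{1.4}
$$

*(b) $\Delta_x=\partial D/\partial p_x$ is nonincreasing in $p$, and $\sum_xp_x\Delta_x\le D$.*

*(c) If $q=0$ on $B\subset V$ and $f\ge0$ is supported in $B$, then*
$$
D(p+f,q)\le D(p,q)+2\sum_{x\in B,\ y\in V\setminus B}K_{xy}\Delta_y .
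$$

*Parts (b) and (c) also hold with $p$ and $q$ exchanged and $\Delta_x$ replaced by $\partial D/\partial q_x$.*

*Proof.* Part (a) follows from (1.3) by differentiation.

For (b) we use the four-copy argument of Ellis and Monroe [EM]. Take independent $\sigma^1,\sigma^2$ with law $\langle\cdot\rangle$ and $\sigma^3,\sigma^4$ with law $\langle\cdot\rangle'$. Make the orthogonal change of variables
$$
\begin{aligned}
2\xi^1&=\sigma^1+\sigma^2+\sigma^3+\sigma^4,& 2\xi^2&=\sigma^1+\sigma^2-\sigma^3-\sigma^4,\\
2\xi^3&=\sigma^1-\sigma^2+\sigma^3-\sigma^4,& 2\xi^4&=-\sigma^1+\sigma^2+\sigma^3-\sigma^4 .
\end{aligned}
$$
The joint weight is $\exp(\sum K_{xy}\sum_i\xi^i_x\xi^i_y+2p\cdot\xi^1+2q\cdot\xi^2)$. The uniform measure at one site is invariant under any even number of sign changes of the $\xi^i$. Also $\xi^1\xi^2=\xi^3\xi^4$, so $\xi^1\xi^2\xi^3\xi^4\ge0$. All its moments are therefore nonnegative. Expanding the exponential gives $\partial\Delta_x/\partial p_y=-2\,\mathbb E[\xi^3_x\xi^4_y]\le0$. Integration along $tp$, $0\le t\le1$, gives the second claim, since $D(0,q)=0$.

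For (c), note that $e^{D(p,q)}=\langle e^{2q\cdot\sigma}\rangle'$ is the mean of an increasing function of the spins outside $B$. Put $k_y=\sum_{x\in B}K_{xy}$ outside $B$, and $k=0$ on $B$. Consider the marginals on $V\setminus B$ for the fields $p+f-q$ and $p+2k-q$. The density of the first with respect to the second is proportional to
$$
e^{-2k\cdot\sigma}\,Z_B(p+f\mid\sigma)/Z_B(p\mid\sigma),
$$
where $Z_B(\cdot\mid\sigma)$ is the partition function in $B$ given the other spins. Flipping $\sigma_y$ changes each $\log Z_B$ by at most $2k_y$, so this density is decreasing. FKG gives $D(p+f,q)\le D(p+2k,q)$, and (b) finishes the proof. ∎

Sending $p_x$ to infinity freezes $\sigma_x$ to $+1$ in both partition functions. Sending $q_x$ to infinity freezes it to $+1$ in the numerator and to $-1$ in the denominator. By (a), such *freezing* can only increase $D$.

### 1.3. The surface energy

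From now until the end of Section 4 we assume $\beta>\beta_c$.

For a unit vector $n$, let $\mathcal U(n)$ be the set of closed unit cubes centered at $0$ with two faces orthogonal to $n$. Let $\omega^n=\chi_{\{x\cdot n>0\}}$. For $s>1$ the surface tension is
$$
\tau(n)=\liminf_{L\to\infty}\ \inf_{U\in\mathcal U(n)}\ L^{1-d}\log\frac{Z^+_V}{Z^{\omega^n}_V},\qquad V=LU\cap\mathbb Z^d . \tag{1.5}
$$
The logarithm equals $D(p^\partial,q^\partial)$ with $K=\beta J$, where $p^\partial$ and $q^\partial$ are the parts of $b^V$ that come from the plus and minus spins of $\omega^n$.

We use two standard facts about a bounded set $E$ of finite perimeter and a continuous $\tau$; see [AFP, Ce].

**(G1)** There are polyhedra $E_j$ with $|E_j\triangle E|\to0$ and $\mathcal P(E_j)\to\mathcal P(E)$. This is De Giorgi's approximation together with Reshetnyak's continuity theorem.

**(G2)** For each $\eta>0$ there are finitely many disjoint cubes $x_i+r_iU_i$, with $x_i\in\partial^*E$, $r_i<1$ and $U_i\in\mathcal U(n_i)$, as follows. In the $i$th cube, $E$ differs from $\{(x-x_i)\cdot n_i>0\}$ by a set of volume at most $\eta r_i^d$. Moreover, $\sum r_i^{d-1}\le\mathcal H^{d-1}(\partial^*E)+1$ and $\sum\tau(n_i)r_i^{d-1}\ge\mathcal P(E)-\eta$. This is De Giorgi's structure theorem together with Vitali's covering theorem.

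**Lemma 1.2.** *For $s\ge1$, $\tau$ is continuous and strictly positive. For all $s>0$,*
$$
\mathcal P(E)\ge c_0|E|^{1-\kappa/d} \tag{1.6}
$$
*with $c_0>0$. Moreover, $0<h_c<\infty$, and the infimum defining $h_c$ may be restricted to polyhedra.*

*Proof.* The claims on $\tau$ are clear for $s=1$. Let $s>1$. The logarithm in (1.5) is at most $2\beta F_V\le CL^{d-1}$. By (1.4), its derivative in the inverse temperature $t$ is at least
$$
m(t)^2\sum_{\{x,y\}\cap V\ne\emptyset}J_{xy}|u_x-u_y|,
$$
where $u=\omega^n$ outside $V$. At least $cL^{d-1}$ parallel lattice lines enter and leave $V$ on opposite sides of $n^\perp$. Hence $\tau\ge c\int_0^\beta m(t)^2dt>0$, as in [LP].

Next let $\|n-n'\|\le\varepsilon$. A rotation of $U$ by an angle $O(\varepsilon)$ gives $U'\in\mathcal U(n')$ with $V\subset V'=(1+C\varepsilon)LU'\cap\mathbb Z^d$. Freeze $V'\setminus V$ according to $\omega^{n'}$, and then replace $\omega^{n'}$ by $\omega^n$ outside $V$. This gives
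$$
\log\frac{Z^+_{V'}}{Z^{\omega^{n'}}_{V'}}\le\log\frac{Z^+_V}{Z^{\omega^n}_V}+2\beta\sum_{\Pi_L}J_{xy}.
$$
Here $\Pi_L$ consists of the pairs outside $V$ that meet $V'$ and are separated by $n'^\perp$, and of the pairs $x\in V$, $y\notin V$ with $\omega^n_y\ne\omega^{n'}_y$. By (C), $\tau(n')\le\tau(n)+C\varepsilon$.

For $s\ge1$, (1.6) is now the isoperimetric inequality. For $s<1$ it follows from $\int_{E^c}|x-y|^{-\alpha}dy\ge c|E|^{-s/d}$. Since $\int_E|x|^{-\kappa}dx\le C|E|^{1-\kappa/d}$, we get $h_c>0$. Testing with a cube gives $h_c<\infty$.

For $s\ge1$, polyhedra suffice by (G1). For $s<1$, mollification does not increase $\iint|f(x)-f(y)|\,|x-y|^{-\alpha}dx\,dy$. By the layer-cake formula and Sard's theorem, smooth sets therefore suffice. A smooth set is an $L^1$-limit of polyhedra with bounded perimeters. These satisfy $|E_j\setminus(E_j-z)|\le C\min\{1,|z|\}$, so their energies converge by dominated convergence. ∎

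## 2. Order in Finite Boxes

We begin with a Poincaré inequality that covers the three ranges of $\alpha$.

**Lemma 2.1.** *If $\rho$ is a pseudometric on a lattice cube $Q$ of side $\ell$, then*
$$
\frac1{|Q|^2}\sum_{x,y\in Q}\rho(x,y)\le\frac C{a_\ell}\sum_{x,y\in Q}J_{xy}\,\rho(x,y).
$$

*Proof.* Call the left side $\bar\rho$. For an integer $1\le r\le\ell$, cut $Q$ into a grid of boxes with sides in $[r,2r]$. Take two independent uniform points of $Q$, and join their boxes by a chain of adjacent boxes, correcting one coordinate at a time. Choose an independent uniform point in each intermediate box. A given pair of equal or adjacent boxes is used with probability at most $C(r/\ell)^{d-1}$. The triangle inequality gives
$$
\ell^{d-1}\bar\rho\le Cr^{-d-1}\sum_{x,y\in Q,\ |x-y|\le Cr}\rho(x,y).
$$
Take $r=1$ if $s>1$ and $r=\ell$ if $s<1$. If $s=1$, sum over dyadic $r$. ∎

**Proposition 2.2.** *If $V$ is a lattice cube of side $L\to\infty$, then $M_V^2\to m^2$ in probability under $\mu_V^0$.*

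*Proof.* Fix $\beta'\in(\beta_c,\beta)$ and a field $f\ge0$ on $V$. In Section 1.2 take $K=tJ$ and $p=q=f/2$, so that $\langle\cdot\rangle'$ is the free zero-field measure. Put $e_{xy}=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\sigma_y\rangle'\ge0$. Since $0\le D\le\sum f_x$, some $t\in[\beta',\beta]$ satisfies
$$
\sum_{\{x,y\}\subset V}J_{xy}e_{xy}=\frac{dD}{dt}\le\frac{\sum f_x}{\beta-\beta'} .
$$
Suppose that at this $t$ we have $\langle\sigma_x\rangle\ge m_0>0$ on $j$ disjoint cubes of side $\ell$. On such a cube $Q$ define the pseudometric
$$
\rho(x,y)=\max_{z\in Q}\left|\frac{\langle\sigma_z\sigma_x\rangle'}{\langle\sigma_z\sigma_x\rangle}-\frac{\langle\sigma_z\sigma_y\rangle'}{\langle\sigma_z\sigma_y\rangle}\right| .
$$
The denominators are at least $m_0^2$, so (1.3) gives $\rho(x,y)\le m_0^{-4}e_{xy}$. The choice $z=x$ gives $\rho(x,y)\ge e_{xy}$. Apply Lemma 2.1, and use GKS to pass from $t$ to $\beta$. For one of the $j$ cubes we obtain
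$$
\langle M_Q^2\rangle_V^0\ge m_0^2-\frac{C\sum f_x}{m_0^4(\beta-\beta')\,j\,a_\ell}. \tag{2.1}
$$
We use this estimate twice.

*Step 1.* Take $f=b^V$, $m_0=m(\beta')$, $\ell=\lfloor L/k\rfloor$ and $j=k^d$. By (1.1), the error in (2.1) is at most $C(\beta')k^{-\kappa}$ for large $L$. Let $0<m_1<m_2<m$. By the continuity of $m(\cdot)$, we may choose $\beta'$ and $k$ so that the right side of (2.1) stays above a constant larger than $m_2^2$. By symmetry, $\mu^0_V(M_Q\ge m_2)\ge c>0$.

Add the field $\eta\psi(L)$ on $Q$. Since $\psi(L)|Q|\to\infty$, the probability of $M_Q\le m_1$ now tends to zero. So some $x\in Q$ has magnetization at least $m_1-o(1)$. As $V\subset x+\Lambda_L$, GKS gives
$$
\liminf_{L\to\infty}\ \langle\sigma_0\rangle^0_{\Lambda_L,\eta\psi(L)}\ge m(\beta)\qquad\text{for all }\eta>0\text{ and }\beta>\beta_c . \tag{2.2}
$$

*Step 2.* Take $f=\eta\psi(L)$ and $j=1$, with $Q$ the concentric cube of side $\lfloor(1-\varepsilon)L\rfloor$. By (2.2) at $\beta'$ and GKS, we may take $m_0=m(\beta')-o(1)$. The error in (2.1) is at most $C(\beta')\eta$. Let $L\to\infty$, $\eta\to0$, $\beta'\to\beta$ and $\varepsilon\to0$, in this order. We get $\liminf\langle M_V^2\rangle_V^0\ge m^2$.

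By (1.2), $M_V\to m$ in probability under $\mu_V^+$. By FKG and symmetry, $\mu^0_V(|M_V|>m+\varepsilon)\to0$ for every $\varepsilon>0$. The two bounds prove the claim. ∎

Now consider the FK measure on a finite set $\Lambda$, with $\Lambda^c$ wired and edge parameters $1-e^{-2\beta J_{xy}}$. Let $Q\subset\Lambda$ be a cube of side $\ell$. A *$Q$-cluster* is a component of $Q$ formed by the open edges with both ends in $Q$. It is *large* if it has more than $\psi(\ell)^{-1/2}$ sites, and *small* otherwise. Let $G_Q$ be the fraction of $Q$ in the largest $Q$-cluster, and $H_Q$ the fraction in large $Q$-clusters. Set
$$
X_Q=|G_Q-m|+|H_Q-G_Q|\in[0,2].
$$

**Lemma 2.3.** *There is a nonincreasing function $\gamma(\ell)\to0$ such that*
$$
\mathbb E[X_Q\mid\text{edges not meeting }Q]\le\gamma(\ell).
$$
*The same bound holds if the couplings are truncated at any range $k\ge d\ell$.*

*Proof.* Under the free FK measure on $Q$, let $c_i$ be the fractions occupied by the clusters. Given the edges, the means of $M_Q^2$ and $M_Q^4$ are $\sum c_i^2$ and $3(\sum c_i^2)^2-2\sum c_i^4$. By Proposition 2.2, $\sum c_i^2\to m^2$ and $\sum c_i^4\to m^4$ in probability. Since $\sum c_i^4\le G_Q^2\sum c_i^2$, we get $\mathbb E(m-G_Q)_+\to0$. The conditional law dominates the free measure, so this also holds conditionally.

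Fix $r$, and suppose $x+\Lambda_r\subset Q$. For large $\ell$, a large cluster containing $x$ must leave $x+\Lambda_r$. By comparison with the wired measure on that box, this has conditional probability at most $\langle\sigma_0\rangle^+_{\Lambda_r}$. So the conditional mean of $H_Q$ is at most $m+o(1)$. Finally, $G_Q\le H_Q+o(1)$ deterministically. These three bounds give the result. ∎

**Corollary 2.4.** *The spontaneous magnetization $m_k$ for the couplings $J_{xy}1_{|x-y|\le k}$ tends to $m$ as $k\to\infty$.*

*Proof.* By GKS, $m_k$ is nondecreasing and at most $m$. Tile the lattice by cubes $Q$ of side $\ell$. Let $Q^*$ be the concentric cube of side $3\ell$, and take $k=3d\ell$. Fix $\varepsilon>0$ with $3^d\varepsilon<m-\varepsilon$, and call $Q$ good if $X_Q,X_{Q^*}\le\varepsilon$.

For large $\ell$, the largest clusters of two adjacent good cubes $Q,Q'$ lie in large $Q^*$-clusters. The large $Q^*$-clusters other than the largest have at most $3^d\varepsilon\ell^d$ sites in total. Hence both clusters lie in the largest one.

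By Lemma 2.3, any $j$ cubes with disjoint $Q^*$ are all bad with probability at most $(2\gamma(\ell)/\varepsilon)^j$. By the Peierls argument, a given cube belongs to an infinite component of good cubes with probability $1-o(1)$. Thus $m_k\ge(m-\varepsilon)(1-o(1))$. ∎

## 3. Droplets

The Theorem rests on the following picture. A droplet $NE$ of the plus phase inside the minus phase costs $\mathcal P(E)a_N$. In the field $h^*\psi(|x|)$ it gains $2\beta mh^*a_N\int_E|x|^{-\kappa}dx$. Some droplet is favorable exactly when $h^*>h_c$. In this section we justify the cost.

Write $\mu_N=\mu^-_{\Lambda_N}$ and $b=b^{\Lambda_N}$. For $A\subset\Lambda_N$ and $\lambda>0$, define on $V=\Lambda_N$, with $K=\beta J$,
$$
D_N^\lambda(A)=D\big(\lambda\psi(N)1_A,\ \lambda\psi(N)1_{\Lambda_N\setminus A}+b\big).
$$
A sequence of events is *negligible* if, for every $C$, its probability is eventually less than $e^{-Ca_N}$.

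### 3.1. Entropy Bounds

**Proposition 3.1.** *There are families $\mathcal A_N$ of subsets of $\Lambda_N$, and events $\mathcal T_N(A)$ for $A\in\mathcal A_N$, with the following properties.*

*(a) $\log|\mathcal A_N|=o(a_N)$, and the complement of $\bigcup_A\mathcal T_N(A)$ is negligible under $\mu_N$.*

*(b) For Riemann integrable $\varphi$ on $I$, uniformly in $A$ and $\sigma\in\mathcal T_N(A)$,*
$$
\sum_{x\in\Lambda_N}\varphi(x/N)(\sigma_x+m)=2m\sum_{x\in A}\varphi(x/N)+o(N^d).
$$

*(c) For each $\lambda$, uniformly in $A$, $\ \mu_N(\mathcal T_N(A))\le\exp(-D^\lambda_N(A)+o(a_N))$.*

*Proof.* Choose
$$
\ell_0=\psi(N)^{-1/d},\qquad t=\min\{\log(1/\gamma(\lceil\ell_0\rceil)),\log N\},\qquad \ell=\lceil\ell_0t^{1/(2d)}\rceil .
$$
Then $t\to\infty$ and $\ell=o(N)$. Cover all but $o(N^d)$ sites of $\Lambda_N$ by $j$ disjoint cubes $Q\subset\Lambda_N$ of side $\ell$. We have $j\asymp a_Nt^{-1/2}$.

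By Lemma 2.3, the conditional mean of $e^{tX_Q/2}$, given the edges inside the other cubes, is at most $1+e^t\gamma(\ell)\le2$. So $\sum X_Q\ge\varepsilon j$ has probability at most $2^je^{-t\varepsilon j/2}$. This event is negligible.

Let $\Sigma_Q$ be the sum of the spins in the small $Q$-clusters. Condition on the edges inside the cubes and on the spins outside all cubes. With respect to independent fair signs, the law of the cluster signs has density at most $\exp(2\beta\sum F_Q)\le\exp(CN^d\psi(\ell))$. By Hoeffding's inequality, $\sum|\Sigma_Q|\ge\varepsilon N^d$ has probability at most
$$
2^j\exp\big(CN^d\psi(\ell)-c\varepsilon^2N^d\psi(\ell)^{1/2}\big).
$$
This event is negligible too. Since $\big||M_Q|-m\big|\le X_Q+|\Sigma_Q|/|Q|$, there are $\varepsilon_N\to0$ such that
$$
\sum_Q\big||M_Q|-m\big|\le\varepsilon_Nj \tag{3.1}
$$
outside a negligible event.

Let $\mathcal A_N$ consist of all unions of these cubes. Let $\mathcal T_N(A)$ be the event that (3.1) holds and that $A$ is the union of the cubes with $M_Q>0$. Then (a) and (b) hold.

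On $\mathcal T_N(A)$ we have $\chi_A\cdot\sigma\ge m|\Lambda_N|-o(N^d)$, the sum being over $\Lambda_N$. On the other hand, by (1.2),
$$
\big\langle e^{\lambda\psi(N)\chi_A\cdot\sigma}\big\rangle^-_{\Lambda_N}
=e^{-D_N^\lambda(A)}\big\langle e^{\lambda\psi(N)\sum\sigma_x}\big\rangle^+_{\Lambda_N}
\le e^{-D^\lambda_N(A)+\lambda\psi(N)m|\Lambda_N|+o(a_N)} .
$$
Markov's inequality gives (c). ∎

### 3.2. Energy Bounds

The first lemma says that opposing fields of order $1/L$ already produce almost the full surface tension.

**Lemma 3.2.** *Let $s>1$, $U\in\mathcal U(n)$ and $V=LU\cap\mathbb Z^d$. Put $V^+=\{x\in V:x\cdot n>0\}$ and $V^-=V\setminus V^+$. For $K=\beta J$ on $V$ and $\lambda\ge100$,*
$$
\liminf_{L\to\infty}L^{1-d}D\big(\tfrac\lambda L1_{V^+},\tfrac\lambda L1_{V^-}\big)\ge\tau(n)-C\lambda^{-1/2}.
$$

*Proof.* For any $p$ supported in $V^+$ and $q$ supported in $V^-$, Lemma 1.1(a) gives
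$$
D(p,q)\le2\beta J(V^+,V^-)\le CL^{d-1}. \tag{3.2}
$$
For the fields in the statement, Lemma 1.1(b) then gives $\sum_{V^+}\Delta_y\le CL^d/\lambda$.

Put $\varepsilon=\lambda^{-1/2}$ and $B_t=\{x\in V:x\cdot n>t\}$. For each $y$,
$$
\int J(y,B_t)1_{y\notin B_t}\,dt\le\sum_zJ_{0z}|z\cdot n|\le C .
$$
Also $J(V^-,B_{\varepsilon L})=o(L^{d-1})$. Hence some $t\in[\varepsilon L,2\varepsilon L]$ satisfies
$$
\sum_{y\in V\setminus B_t}J(y,B_t)\Delta_y\le(C\varepsilon+o(1))L^{d-1}.
$$
Let $B=B_{2\varepsilon L}$ and $B'=-B$. By Lemma 1.1(c), adding $T1_B$ to $p$ raises $D$ by at most $(C\varepsilon+o(1))L^{d-1}$, uniformly in $T>0$. The bound (3.2) still holds, so the same argument lets us add $T1_{B'}$ to $q$. Dropping the original fields, we get
$$
D(T1_B,T1_{B'})\le D\big(\tfrac\lambda L1_{V^+},\tfrac\lambda L1_{V^-}\big)+(C\varepsilon+o(1))L^{d-1}.
$$
For $T\ge\max b^V$, Lemma 1.1(a) gives
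$$
D(p^\partial,q^\partial)\le D(T1_B,T1_{B'})+2\sum_{V\setminus B}p^\partial_x+2\sum_{V\setminus B'}q^\partial_x .
$$
By (C), the last two sums are at most $(C\varepsilon+o(1))L^{d-1}$. The claim follows from (1.5). ∎

We say that $A_N/N\to E$ if the union of the cells $N^{-1}(x+[0,1)^d)$, $x\in A_N$, converges to $E$ in $L^1$.

**Proposition 3.3.** *Let $A_N\subset\Lambda_N$ and $\Theta<\infty$. Suppose that, along a sequence $N\to\infty$, we have $\limsup D_N^\lambda(A_N)/a_N\le\Theta$ for every $\lambda$. Then along a subsequence $A_N/N\to E\subset I$, with $\mathcal P(E)\le\Theta$.*

*Proof.* Choose $\lambda_N\to\infty$ so slowly that $D^{\lambda_N}_N(A_N)\le(\Theta+o(1))a_N$. Let $0\le J^0_{xy}\le J_{xy}$ be translation-invariant couplings with spontaneous magnetization $m_0>0$ at $\beta$. Let $D(t)$ be $D_N^{\lambda_N}(A_N)$ computed with the couplings $J^0+t(J-J^0)$, including those in $b$.

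We have $0\le D(t)\le D(1)$, so $D'(t)\le D(1)$ for some $t\in[0,1]$. At this $t$, take $u$ from Lemma 1.1(a) and extend it by $-1$ outside $\Lambda_N$. Since $\langle\sigma_x\rangle\ge m_0$, (1.4) gives
$$
\beta m_0^2\sum_{\{x,y\}}(J_{xy}-J^0_{xy})|u_x-u_y|\le(\Theta+o(1))a_N . \tag{3.3}
$$
Lemma 1.1(b), applied to both $p$ and $q$, gives
$$
\sum_x|u_x-\chi_{A_N}(x)|\le\frac{2D(1)}{m_0\lambda_N\psi(N)}=o(N^d). \tag{3.4}
$$
Write $\tilde u_N(x)=u_{\lfloor Nx\rfloor}$ for $x\in\mathbb R^d$.

*Compactness.* Take $J^0=(\beta'/\beta)J$ with $\beta'\in(\beta_c,\beta)$. Apply Lemma 2.1 with $\rho(x,y)=|u_x-u_y|$ to a grid of cubes of side $\lfloor\eta N\rfloor$. By (3.3), for large $N$ the function $\tilde u_N$ is within $C\eta^\kappa$ in $L^1$ of its averages over the rescaled cubes. So the sequence $1+\tilde u_N$ is precompact in $L^1$. By (3.4), a subsequence satisfies $A_N/N\to E\subset I$. Along it, $\tilde u_N\to\chi_E$ for every choice of $J^0$.

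*Case $s<1$.* Take $J^0_{xy}=J_{xy}1_{|x-y|\le k}$ with $k$ large. Fatou's lemma in (3.3) gives $(m_k/m)^2\mathcal P(E)\le\Theta$. Now use Corollary 2.4.

*Case $s=1$.* Take the same $J^0$. Fix $t\in(0,1)$ and $\theta\in\mathbb S^{d-1}$, and let $z=\lfloor N^t\theta\rfloor$. The quotients $N^{1-t}(\tilde u_N(\cdot+z/N)-\tilde u_N)$ converge to $\partial_\theta\chi_E$ as distributions. Therefore
$$
\liminf N^{1-d-t}\sum_x|u_{x+z}-u_x|\ge|\partial_\theta\chi_E|(\mathbb R^d).
$$
Write the sum over $z=y-x$ in (3.3) as an integral, with volume element $N^{td}\log N\,dt\,d\theta$. Fatou's lemma gives
$$
\tfrac12\beta Jm_k^2\int_{\mathbb S^{d-1}}|\partial_\theta\chi_E|(\mathbb R^d)\,|\theta|^{-d-1}d\theta\le\Theta .
$$
Thus $E$ has finite perimeter, and $|\partial_\theta\chi_E|(\mathbb R^d)=2\int_{\partial^*E}|\theta\cdot n|\,d\mathcal H^{d-1}$. Again $(m_k/m)^2\mathcal P(E)\le\Theta$, and we let $k\to\infty$.

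*Case $s>1$.* With the $J^0$ of the compactness step, the nearest-neighbor terms of (3.3) bound the total variation of $\tilde u_N$. So $E$ has finite perimeter. Take the cubes of (G2), and put $V_i=\lfloor Nx_i\rfloor+(r_iNU_i\cap\mathbb Z^d)$. These sets are disjoint for large $N$.

Fix $\lambda'\ge100$ and take $\lambda=\lambda'/\min r_i$. Regard $D_N^\lambda(A_N)$ as defined on a larger box containing all the $V_i$, with $q=\infty$ outside $\Lambda_N$. Lower the fields to strength $\lambda'/(r_iN)$ on $V_i$ and to zero elsewhere. Remove every coupling that is not inside one of the $V_i$. These changes decrease $D$ and split it into a sum over $i$.

In each $V_i$, replace $A_N$ by the half-space with normal $n_i$. This changes the $i$th term by at most $4\lambda'(\eta+o(1))(r_iN)^{d-1}$. Lemma 3.2 now gives
$$
\Theta\ge\sum_ir_i^{d-1}\big(\tau(n_i)-C\lambda'^{-1/2}-4\lambda'\eta\big).
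$$
Let $\eta\to0$ and then $\lambda'\to\infty$. ∎

We will use Propositions 3.1 and 3.3 in the following form.

**Corollary 3.4.** *Let $W_N$ be functions of $\sigma$ with $0\le W_N\le e^{Ca_N}$ and $\mu_N(W_N)\ge e^{-Ca_N}$, for infinitely many $N$. Along a subsequence, there are events $\mathcal E_N$ and a set $E\subset I$ such that:*

*(i) $\mu_N(W_N1_{\mathcal E_N})\ge e^{-o(a_N)}\mu_N(W_N)$;*

*(ii) $\mu_N(\mathcal E_N)\le e^{-(\mathcal P(E)-o(1))a_N}$;*

*(iii) for Riemann integrable $\varphi$, $\ N^{-d}\sum_{x\in\Lambda_N}\varphi(x/N)(\sigma_x+m)\to2m\int_E\varphi$ uniformly on $\mathcal E_N$.*

*Proof.* Take $\mathcal E_N=\mathcal T_N(A_N)$, where $A_N$ maximizes $\mu_N(W_N1_{\mathcal T_N(A)})$. Proposition 3.1(a) gives (i). In particular, $-a_N^{-1}\log\mu_N(\mathcal E_N)$ is bounded, and we may assume that it converges to some $\Theta$. By Proposition 3.1(c), Proposition 3.3 applies and gives (ii). Proposition 3.1(b) gives (iii). ∎

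Finally, we bound the cost of a droplet from above.

**Proposition 3.5.** *Let $E\subset\frac12I$ be a polyhedron, $E_N=NE\cap\mathbb Z^d$, and $0\le p\le\lambda\psi(N)1_{E_N}$ with $\lambda$ fixed. On $V=\Lambda_N$,*
$$
\limsup_{N\to\infty}D(p,b)/a_N\le\mathcal P(E)+C|E|,
$$
*where $C$ does not depend on $E$ or $\lambda$.*

*Proof. Case $s\le1$.* Removing $b$ from $E_N$ changes $D$ by at most $C|E_N|N^{-s}\le(C|E|+o(1))a_N$. Next multiply the couplings between $E_N$ and $\Lambda_N\setminus E_N$ by $t\in[0,1]$. At $t=0$ we have $D=0$. By Ginibre's inequality, GKS and (1.2), the derivative in $t$ is at most
$$
2\beta\sum_{x\in E_N,\ y\in\Lambda_N\setminus E_N}J_{xy}\langle\sigma_x\sigma_y\rangle^+_{\Lambda_N,p}\le2\beta(m^2+\varepsilon)F_{E_N}+O_\varepsilon(N^{d-1}).
$$
Here $N^{d-1}=o(a_N)$, and
$$
F_{E_N}=N^d\sum_zJ_{0z}\,|E\setminus(E-z/N)|+O(N^{d-1}).
$$
For $s<1$ this is a Riemann sum, and $2\beta m^2F_{E_N}/a_N\to\mathcal P(E)$. For $s=1$, the terms with $\|z\|>N$ contribute $O(N^{d-1})$. For the others, use $|E\setminus(E-v)|\le\frac12\int_{\partial E}|v\cdot n|\,d\mathcal H^{d-1}$. This gives $\limsup2\beta m^2F_{E_N}/a_N\le\mathcal P(E)$.

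*Case $s>1$.* Fix $\varepsilon>0$. For each face of $E$, with inner normal $n$, choose a large $L$ and $U\in\mathcal U(n)$ for which the logarithm in (1.5) is at most $(\tau(n)+\varepsilon)L^{d-1}$. On the corresponding face of $NE$, draw a square grid of mesh $L+2\sqrt L$, aligned with $U$. Discard the grid points within $\sqrt N$ of another face. Center a lattice translate $V_i$ of $LU\cap\mathbb Z^d$ within $\sqrt d$ of each remaining point, and let $S=\bigcup V_i$.

Removing $p$ from $S$ changes $D$ by $O_L(N^{d-2})$. Freeze the other spins according to $\chi=\chi_{E_N}$. This gives
$$
D(p,b)\le\log\frac{Z_S^+}{Z_S^\chi}+2\beta J(E_N\setminus S,\ E_N^c\setminus S)+o(N^{d-1}).
$$

In the first term, decouple the cubes and give each its own translate of $\omega^n$ as boundary condition. This affects only the pairs leaving $V_i$ that are longer than $\sqrt L$, and those ending in a set of $O(L^{d-3/2})$ sites near $V_i$. The error per cube is $o(L^{d-1})$ as $L\to\infty$. So the first term is at most $(\mathcal P(E)+C_E\varepsilon)N^{d-1}$ if all the sides $L$ are large.

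In the second term, let $L_0$ be the smallest side used. Pairs longer than $\sqrt{L_0}$ contribute at most $C_EN^{d-1}\sum_{\|z\|>\sqrt{L_0}}|z|J_{0z}$. Shorter pairs cross $\partial(NE)$ near the gaps between the cubes or near the edges of the faces. They contribute at most $(C_EL_0^{-1/2}+o(1))N^{d-1}$. Let $N\to\infty$, then $L_0\to\infty$, then $\varepsilon\to0$. ∎

## 4. Phase Transition

Section 3 excludes droplets comparable in size to the box. A phase transition requires excluding them at all smaller scales too. We move inward one scale at a time, as in the density estimates for minimal surfaces. A defect of density $\varepsilon$ outside a box supplies energy of order $\varepsilon a_R$, while creating the same defect inside costs $\varepsilon^{1-\kappa/d}a_R$.

**Lemma 4.1.** *Let $0<h_1<h_c$. For every sufficiently small $\varepsilon>0$ there is $R_0$ such that the following holds for $R\ge R_0$. Let $\nu$ be a Gibbs measure for a nonnegative field that vanishes at $0$ and is at most $h_1\psi(|x|)$ on $\Lambda_{2R}\setminus\{0\}$. Then*
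$$
\nu\big(M_{\Lambda_R}>-m+\varepsilon,\ \ M_{\Lambda_{2^jR}}\le-m+\varepsilon\text{ for all }j\ge1\big)\le1/R . \tag{4.1}
$$

*Proof.* Put $\zeta=1-\kappa/d$. Fix a power of two $k\ge4$ with $k^{-s}\le\varepsilon$, and let $N=kR$. Let $g_x=\beta h_1\psi(|x|)$ for $x\ne0$, and $g_0=0$. For integers $r\in[R,2R)$ define
$$
B=\{M_{\Lambda_R}>-m+\varepsilon\},\qquad W_r=\exp\sum_{x\in\Lambda_r}g_x(\sigma_x+m),\qquad \pi_r(\omega)=\mu^\omega_{\Lambda_r,g}(B).
$$
Let $c_1=c_0(1-h_1/h_c)/5$, with $c_0$ from (1.6). It does not depend on $\varepsilon$ or $k$.

*Step 1: the cost of a defect.* We claim that for large $R$ and all $r$,
$$
\mu_N(W_r1_B)\le e^{-4c_1\varepsilon^\zeta a_R}. \tag{4.2}
$$
Otherwise, apply Corollary 3.4 to $W_r1_B$ along a sequence of counterexamples for which $r/N$ converges. By (i), $\mathcal E_N$ meets $B$, so (iii) gives $|E|\ge\varepsilon k^{-d}$. By (iii) again, on $\mathcal E_N$,
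$$
\frac{\log W_r}{a_N}\le2\beta mh_1\int_E|x|^{-\kappa}dx+o(1)\le\frac{h_1}{h_c}\mathcal P(E)+o(1).
$$
The singularity at the origin causes no difficulty, since $\sum_{|x|\le\eta N}g_x\le C\eta^{d-\kappa}a_N$ for large $N$. Now use (i), (ii), (1.6) and $a_N/a_R\to k^{d-\kappa}$. We get
$$
\limsup\frac{\log\mu_N(W_r1_B)}{a_R}\le-k^{d-\kappa}\Big(1-\frac{h_1}{h_c}\Big)\mathcal P(E)\le-5c_1\varepsilon^\zeta ,
$$
which is a contradiction.

*Step 2: typical boundary conditions.* We have $\pi_r(\omega)=\langle W_r1_B\rangle^\omega_{\Lambda_r}/\langle W_r\rangle^\omega_{\Lambda_r}$. By Jensen's inequality, FKG and (1.2), the denominator is at least $e^{-o(a_R)}$, uniformly in $\omega$ and $r$. The DLR equations and (4.2) give $\mu_N(\pi_r)\le e^{-3c_1\varepsilon^\zeta a_R}$. Hence, with probability $1-o(1/R)$, a sample $\sigma'$ of $\mu_N$ satisfies
$$
\pi_r(\sigma')\le e^{-2c_1\varepsilon^\zeta a_R}\ \text{ for all }r,\qquad M_{\Lambda_{2^jR}}(\sigma')\ge-m-\varepsilon\ \text{ for }2\le2^j\le k . \tag{4.3}
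$$
For the second condition, a failure probability above $e^{-a_N}$ for infinitely many $N$ would contradict Corollary 3.4(i) and (iii), because the limit in (iii) is nonnegative for $\varphi\ge0$.

*Step 3: comparison.* By FKG, we can couple $\sigma\sim\nu$ and $\sigma'\sim\mu_N$ so that $\sigma\ge\sigma'$. Suppose that $\sigma$ belongs to the event in (4.1) and that $\sigma'$ satisfies (4.3). Then
$$
\sum_{y\in\Lambda_{2^jR}}|\sigma_y-\sigma'_y|\le2\varepsilon|\Lambda_{2^jR}|\qquad(2\le2^j\le k).
$$
Let $Y_r=\sum_{y\notin\Lambda_r}J(y,\Lambda_r)|\sigma_y-\sigma'_y|$. For each $y$, the average over $r$ of $J(y,\Lambda_r)1_{y\notin\Lambda_r}$ is at most $CR^{-1}\sum_{i=1}^Ri^{-s}\le C\psi(R)$. For $y\notin\Lambda_{4R}$ we also have $J(y,\Lambda_r)\le CR^d|y|^{-\alpha}$. So some $r$ satisfies
$$
Y_r\le C\varepsilon a_R+C\varepsilon R^d\sum_{j\ge2}(2^jR)^{-s}+CR^dN^{-s}\le C_1\varepsilon a_R ,
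$$
with $C_1$ independent of $\varepsilon$ and $k$.

Since $\zeta<1$, we can take $\varepsilon$ so small that $2\beta C_1\varepsilon\le c_1\varepsilon^\zeta$. For this $r$,
$$
\pi_r(\sigma)\le e^{2\beta Y_r}\pi_r(\sigma')\le e^{-c_1\varepsilon^\zeta a_R}.
$$
By the DLR equations and FKG, the conditional $\nu$-probability of $B$ given the spins outside $\Lambda_r$ is at most $\pi_r(\sigma)$. The left side of (4.1) is therefore at most
$$
o(1/R)+\sum_r\nu\big(B,\ \pi_r\le e^{-c_1\varepsilon^\zeta a_R}\big)\le o(1/R)+Re^{-c_1\varepsilon^\zeta a_R}.
$$
Since $a_R\ge cR$, this is at most $1/R$ for large $R$. ∎

**Proposition 4.2.** *There is a phase transition if $\limsup|h_x|/\psi(|x|)<h_c$. There is also one for some nonnegative field with $h_x/\psi(|x|)\to h_c$.*

*Proof.* After a change at finitely many sites, we may assume that the field vanishes at $0$ and that $|h_x|\le h_1\psi(|x|)$ elsewhere, with $h_1<h_c$. Take $\varepsilon<m$ and $R_0\ge8$ as in Lemma 4.1.

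Let $\nu_L$ be the minus state for the field $|h|1_{\Lambda_L}$. It is absolutely continuous with respect to the ergodic zero-field state $\mu_0^-$. So $M_{\Lambda_R}\to-m$ almost surely under $\nu_L$. If $M_{\Lambda_{R_0}}>-m+\varepsilon$, there is then a last scale $2^jR_0$ at which this inequality holds. Summing (4.1) over $j$ gives
$$
\nu_L(M_{\Lambda_{R_0}}\ge0)\le2/R_0\le1/4 .
$$
Since $\nu_L$ dominates $\mu^-_{\Lambda_L,\beta h}$, we get $\mu^-_h(M_{\Lambda_{R_0}}\ge0)\le1/4$. The same bound for $-h$, after a spin flip, reads $\mu_h^+(M_{\Lambda_{R_0}}\le0)\le1/4$. Hence $\mu_h^+\ne\mu_h^-$.

For the second claim, take amplitudes $t_i\uparrow h_c$, and decreasing $\varepsilon_i<m$ admissible for them in Lemma 4.1. Choose increasing powers of two $R_i\ge\max\{8,R_0(t_i,\varepsilon_i)\}$ such that
$$
\mu_0^-\big(M_{\Lambda_R}>-m+\varepsilon_i\text{ for some }R\ge R_i\big)\le2^{-i}.
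$$
Set $h=0$ on $\Lambda_{R_1}$ and $h_x=t_i\psi(|x|)$ on $\Lambda_{R_{i+1}}\setminus\Lambda_{R_i}$. Call a dyadic $R\in[R_i,R_{i+1})$ bad if $M_{\Lambda_R}>-m+\varepsilon_i$. By the Borel–Cantelli lemma, there are $\nu_L$-almost surely finitely many bad scales. By (4.1), $R$ is the last one with probability at most $1/R$. We conclude as before. ∎

## 5. Uniqueness

We reduce uniqueness to finding one site at which a box with minus boundary condition has magnetization close to $+m$. Here $\beta>0$ is arbitrary. Call a sequence of fields $g^N$ on $\Lambda_N$ *admissible* if $g^N_x$ is a nonincreasing function of $|x|$, $\ 0\le g^N\le\beta h$ for large $N$, and $\max g^N\to0$.

**Lemma 5.1.** *Suppose that for every $\varepsilon>0$ there is an admissible sequence with*
$$
\limsup_{N\to\infty}\ \max_{x\in\Lambda_N}\ \langle\sigma_x\rangle^-_{\Lambda_N,g^N}\ge m-\varepsilon .
$$
*Then $\mu_h^+=\mu_h^-$.*

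*Proof.* We first show that the maximum is attained at the origin, by the reflection argument of Messager and Miracle-Solé [MM]. Let $\vartheta$ be the reflection in the plane $x_i=j+\frac12$, where $j\ge0$ is an integer. Consider the minus measure on $\Lambda_N\cup\vartheta\Lambda_N$, with field $g=g^N$ on $\Lambda_N$ and $g=-T$ elsewhere, where $T>0$.

For $x,y$ on the side of the origin, $J_{xy}\ge J_{x,\vartheta y}$ and $g_x\ge g_{\vartheta x}$. Condition on all the sums $\sigma_x+\sigma_{\vartheta x}$. The nonzero variables $(\sigma_x-\sigma_{\vartheta x})/2$ then form an Ising model with couplings $2\beta(J_{xy}-J_{x,\vartheta y})\ge0$ and field $g_x-g_{\vartheta x}\ge0$. By GKS, the mean of $\sigma_x$ is at least that of $\sigma_{\vartheta x}$. Let $T\to\infty$. Together with the symmetries $x_i\mapsto-x_i$, this shows that $\langle\sigma_x\rangle^-_{\Lambda_N,g^N}$ is nonincreasing in each $|x_i|$.

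By FKG, and then by Lemma 1.1(b) with $q=b$,
$$
\mu_h^+(\sigma_0)-\mu_h^-(\sigma_0)\le\langle\sigma_0\rangle^+_{\Lambda_N,\beta h}-\langle\sigma_0\rangle^-_{\Lambda_N,\beta h}\le\langle\sigma_0\rangle^+_{\Lambda_N,g^N}-\langle\sigma_0\rangle^-_{\Lambda_N,g^N}. \tag{5.1}
$$
By (1.2), the lower limit of the right side is at most $\varepsilon$. Hence $\mu_h^+(\sigma_0)=\mu_h^-(\sigma_0)$.

By the DLR equations, these two numbers are the means of $\tanh(\beta\sum_yJ_{0y}\sigma_y+\beta h_0)$. This function is strictly increasing in every $\sigma_y$, $y\ne0$. So the two configurations in a monotone coupling of $\mu_h^-$ and $\mu_h^+$ agree almost surely. ∎

**Proposition 5.2.** *Part 2 of the Theorem holds.*

*Proof.* If $m=0$ and $h\ge0$, apply Lemma 5.1 with $g^N=0$.

Suppose now that $h_x/\psi(|x|)\to\infty$. We may assume $h>0$ everywhere. The constant fields $g^N=\lambda\psi(N)$ are then admissible for every $\lambda$. By Lemma 1.1 and (1.1),
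$$
\lambda\psi(N)\sum_{x\in\Lambda_N}\big(\langle\sigma_x\rangle^+_{\Lambda_N,g^N}-\langle\sigma_x\rangle^-_{\Lambda_N,g^N}\big)\le D(g^N,b)\le2\beta F_{\Lambda_N}\le Ca_N .
$$
So some $x$ has $\langle\sigma_x\rangle^-_{\Lambda_N,g^N}\ge m-C/\lambda$, and Lemma 5.1 applies. ∎

This already proves the conjecture of [ABEH]. The exact threshold needs the droplet estimates.

**Proposition 5.3.** *Let $\beta>\beta_c$. There is uniqueness if $\liminf h_x/\psi(|x|)>h_c$. There is also uniqueness for some nonnegative field with $h_x/\psi(|x|)\to h_c$.*

*Proof.* After a change at finitely many sites, there are constants $h_c<h_1<h_2<h_3$ such that the field is positive at $0$ and at least $h_3\psi(|x|)$ elsewhere.

By Lemma 1.2, some polyhedron $E$ has $\mathcal P(E)<2\beta mh_1\int_E|x|^{-\kappa}dx$. Both sides are homogeneous of degree $d-\kappa$ under dilations, while $|E|$ has degree $d$. So we can shrink $E$ into $\frac12I$, and then choose $T$, such that
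$$
\mathcal P(E)+C|E|<2\beta mh_1\int_Ew,\qquad w(x)=\min\{|x|^{-\kappa},T\}, \tag{5.2}
$$
with $C$ from Proposition 3.5. Put $g_x=\beta h_1\psi(N)w(x/N)$ on $\Lambda_N$. By the monotonicity and scaling of $\psi$, the sequence $g^N=(h_2/h_1)g$ is admissible.

Let $W_N=\exp\sum_xg_x(\sigma_x+m)$ and $p=g1_{E_N}$. By Jensen's inequality,
$$
\langle e^{p\cdot\sigma}\rangle^-_{\Lambda_N}=e^{-D(p,b)}\langle e^{p\cdot\sigma}\rangle^+_{\Lambda_N}\ge e^{m\sum p_x-D(p,b)} .
$$
By Jensen's inequality and (1.2), the factor of $W_N$ coming from $g-p$ has $\mu_N$-mean at least $e^{-o(a_N)}$. FKG, Proposition 3.5 and (5.2) therefore give
$$
\log\mu_N(W_N)\ge2m\sum_xp_x-D(p,b)-o(a_N)\ge ca_N
$$
for some $c>0$ and all large $N$.

Apply Corollary 3.4 to $W_N$, obtaining events $\mathcal E_N$ and a set $E'$. We have $|E'|>0$. Otherwise (iii) would give $W_N\le e^{o(a_N)}$ on $\mathcal E_N$, contradicting (i).

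Fix $\varepsilon>0$. By the Lebesgue density theorem, there is a cube $U\subset I$ in which $E'$ has density greater than $1-\varepsilon/2$. Let $Q=NU\cap\mathbb Z^d$. By (iii), $M_Q\ge m-\varepsilon$ on $\mathcal E_N$ for large $N$. So (i) gives
$$
\mu^-_{\Lambda_N,g}(M_Q\ge m-\varepsilon)\ge e^{-o(a_N)} .
$$
Choose a constant $\eta>0$ such that $g'=g+\eta\psi(N)1_Q\le g^N$. Then, along the subsequence,
$$
\mu^-_{\Lambda_N,g'}(M_Q\le m-2\varepsilon)\le e^{-\eta\varepsilon\psi(N)|Q|+o(a_N)}\to0 .
$$
By FKG, $\limsup\langle M_Q\rangle^-_{\Lambda_N,g^N}\ge m-2\varepsilon$. Lemma 5.1 gives uniqueness.

For the second claim, let $h^{(i)}_x=(h_c+1/i)\psi(|x|)$ for $x\ne0$, and $h^{(i)}_0=0$. Each of these fields has a unique Gibbs measure. So there are increasing $N_i$ such that, in the field $h^{(i)}$, the plus and minus magnetizations at the center of $\Lambda_{N_i}$ differ by at most $1/i$. Set $h=h^{(1)}$ on $\Lambda_{N_1}$, and $h=h^{(i)}$ on $\Lambda_{N_i}\setminus\Lambda_{N_{i-1}}$. Then $h\ge h^{(i)}$ on $\Lambda_{N_i}$. As in (5.1), $\mu^+_h(\sigma_0)-\mu_h^-(\sigma_0)\le1/i$ for every $i$. The last step of Lemma 5.1 gives uniqueness. ∎

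Lemma 1.2 and Propositions 4.2, 5.2 and 5.3 together prove the Theorem.

## 6. Conclusion and Further Research

For $\alpha\le d+1$, the critical amplitude is $Jm(\beta)$ times a constant that depends only on $d$ and $\alpha$. The proof is unchanged if the couplings and the field are defined with the Euclidean norm. In that case, for $\alpha<d+1$, the sharp fractional Hardy inequality of Frank and Seiringer [FS, Theorem 1.1] shows that centered balls are optimal. It gives $h_c=\frac12Jm(\beta)\,\mathcal C_{d,s,1}$, where $\mathcal C_{d,s,1}$ is their explicit constant.

Two endpoint cases are not decided here.

The first is the pure power law with $\delta=\kappa$ and $h^*=h_c$ exactly, for $\alpha\ne d+1$. The Theorem shows that the leading asymptotics of the field cannot settle it, so lower-order terms in the droplet free energy would be needed.

The second concerns $\beta=\beta_c$. Aizenman, Duminil-Copin and Sidoravicius [ADS] proved that $m(\beta_c)=0$ for reflection-positive couplings whose associated random walk is transient. This covers our $\ell^1$ couplings when $d\ge3$ or $\alpha<4$, and part 2 of the Theorem then gives uniqueness at $\beta_c$. For $d=2$, $\alpha\ge4$ and $\delta\ge1$, we obtain uniqueness at $\beta_c$ only under the assumption $m(\beta_c)=0$.
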